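\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Gluing local embeddings along a single path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B85, 46B20}

\begin{abstract}
Baudier proved that a metric space whose balls embed into a Banach space $\Y$ with distortion at most $\lambda$ admits a bi-Lipschitz embedding into $\ell_p(\Y)$. We give a half-page proof in which one identity handles all pairs of points, both inequalities, and all $p\in[1,\infty]$. It uses no auxiliary result and gives distortion $\lambda+\vep$. The same identity yields the internal and the coarse versions of the theorem and, together with Ramsey's theorem, Ostrovskii's finite determinacy theorem with the constant of Catrina and Ostrovskii.
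\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An unbounded metric space is often understood through its bounded pieces. If each piece can be placed faithfully in a Banach space, one would like to assemble these placements into an embedding of the whole space. The obstacle is that the embeddings of two nested balls need not be related in any way.

Recall that a map $f$ from a metric space $(\X,\sd)$ into a Banach space $\Y$ is a \emph{bi-Lipschitz embedding with distortion at most $\lambda$} if, for some $c>0$ and all $x,y\in\X$,
\[
c\,\sd(x,y)\le\norm{f(x)-f(y)}\le\lambda c\,\sd(x,y).
\]
The main local-to-global theorem of Baudier \cite[Theorem 2]{Bau22}\footnote{Theorem numbers refer to the arXiv versions of the cited articles.} says that if all the balls of $\X$ embed into $\Y$ with distortion at most $\lambda$, then $\X$ has a bi-Lipschitz embedding into $\ell_p(\Y)$ for every $p\in[1,\infty)$. Nothing else is assumed about $\X$ or $\Y$. The purpose of this note is to give a simpler proof.

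Baudier's proof uses barycentric gluing. This technique comes from \cite{Bau07}, has its roots in the work of Ribe \cite{Rib84}, and was developed further in \cite{BL08} and \cite{Ost12}. The space is cut into dyadic annuli, and upper and lower estimates are proved separately for pairs in equal, adjacent, and distant annuli. One configuration remains out of reach and is repaired by an extra coordinate. For $p=1$ the resulting distortion is $5\lambda(5\lambda+1)$.

The work closest to ours is the logarithmic spiral gluing of Ostrovska and Ostrovskii \cite{OO19a}, in which the weights are slowly varying functions of the logarithm of the distance to a base point. It is written for locally finite spaces, but its estimates can be adapted to give Baudier's theorem with distortion $\lambda+\vep$. The construction alternates annuli where the weights move with annuli where they rest. The proof distinguishes the possible positions of a pair of points, and it treats $p\le2$ and $p>2$ with different formulas. Catrina and Ostrovskii \cite{CO23} used this gluing to simplify the proof of Ostrovskii's finite determinacy theorem \cite{Ost12}. Around each transition annulus they split an increment into a term with frozen weights and an error term, as in \cite{OO19a}. The remaining pairs are handled by a second argument, which relies on the resting annuli.

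We borrow both the logarithmic speed and this splitting from \cite{OO19a,CO23}. Our observation is that the splitting need not be confined to an annulus. We regard all the weights together as one Lipschitz curve in $\ell_p$, which produces one path of embeddings of growing balls. The error term is then the displacement, along this path, of the image of the point \emph{nearer} to the base point. By concavity of the logarithm it is small compared with the distance between the two points, however far away the other point is. So the case distinctions, the resting annuli, the trigonometric estimates and the extra coordinate can all be dropped. The contribution is this argument, and we claim no novelty for the constants.

Section \ref{sec:lip} contains the proof, followed by the version in which the gluing takes place inside $\Y$. Sections \ref{sec:gen} and \ref{sec:finite} obtain the remaining local-to-global theorems of \cite{Bau22} in the same way. The part of \cite{Bau22} on stable metrics is independent of gluing and is not discussed.

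\section{Gluing along a path: a local-to-global argument without cases}

Banach spaces are real and nonzero, and sequences are indexed by $k\ge0$. We fix a point $x_0\in\X$ and write $|x|=\sd(x_0,x)$. Given a parameter $\delta>0$, we put
\[
\theta(x)=\delta\log(1+|x|)\qquad\text{and}\qquad B_t=\{x\in\X\colon\theta(x)\le t\}\quad(t\ge0).
\]
Each $B_t$ is a ball centered at $x_0$. Since $\log(1+u)\le u$, whenever $|x|\le|y|$ we have
\begin{equation}\label{eq:log}
\big(\theta(y)-\theta(x)\big)(1+|x|)\le\delta(|y|-|x|)\le\delta\,\sd(x,y).
\end{equation}

\subsection{Balls determine embeddability into $\ell_p$-sums}\label{sec:lip}

We keep the terminology of \cite{Bau22}.

\begin{defi}
Let $\lambda\ge1$. A metric space is \emph{locally $\lambda$-Lipschitz representable} into $\Y$ if each of its balls embeds into $\Y$ with distortion at most $\lambda$.
\end{defi}

\begin{theo}\label{thm:main}
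Let $p\in[1,\infty]$ and $\vep>0$. Every metric space $\X$ that is locally $\lambda$-Lipschitz representable into a Banach space $\Y$ embeds into $\ell_p(\Y)$ with distortion at most $\lambda+\vep$.
\end{theo}

\begin{proof}
Let $(e_k)$ be the unit vectors of $\ell_p$. Let $a=(a_k)_k\colon[0,\infty)\to\ell_p$ be the curve which, during the time interval $[k,k+1]$, runs at constant speed from $e_k$ to $e_{k+1}$ along the positive quarter of the unit circle of $\operatorname{span}\{e_k,e_{k+1}\}$. Both coordinates are monotone along this arc, so its length is at most $2$. Thus
\[
\norm{a(t)}_p=1,\qquad\norm{a(t)-a(s)}_p\le2|t-s|,\qquad a_k(t)=0\ \text{ if }t\ge k+1.
\]

Fix $\delta>0$. By translating and rescaling the local embeddings, choose maps $f_k\colon B_{k+1}\to\Y$ with $f_k(x_0)=0$ and
\begin{equation}\label{eq:local}
\sd(x,y)\le\norm{f_k(y)-f_k(x)}\le\lambda\,\sd(x,y)\qquad(x,y\in B_{k+1}).
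\end{equation}
Extend $f_k$ by $0$ outside $B_{k+1}$, so that $\norm{f_k(x)}\le\lambda|x|$ for all $x\in\X$. Define maps from $\X$ into $\ell_p(\Y)$ by
\[
h_t(x)=\big(a_k(t)f_k(x)\big)_{k}\qquad\text{and}\qquad F(x)=h_{\theta(x)}(x).
\]

Let $x,y\in\X$, named so that $s=\theta(x)\le\theta(y)=t$. Then
\begin{equation}\label{eq:split}
F(y)-F(x)=\big[h_t(y)-h_t(x)\big]+\big[h_t(x)-h_s(x)\big].
\end{equation}
If $a_k(t)\ne0$ then $x,y\in B_t\subset B_{k+1}$, so \eqref{eq:local} applies. As $\norm{a(t)}_p=1$, the first bracket has norm between $\sd(x,y)$ and $\lambda\,\sd(x,y)$. By \eqref{eq:log}, the second bracket has norm at most
\[
\norm{a(t)-a(s)}_p\,\lambda|x|\le2\lambda(t-s)|x|\le2\lambda\delta\,\sd(x,y).
\]
Therefore
\[
(1-2\lambda\delta)\,\sd(x,y)\le\norm{F(y)-F(x)}\le(\lambda+2\lambda\delta)\,\sd(x,y),
\]
and it suffices to take $\delta$ small.
\end{proof}

Since $\ell_p(\ell_p)$ is isometric to $\ell_p$, and $\ell_p(L_p)$ to $L_p=L_p[0,1]$, we get the following form of \cite[Corollary 1]{Bau22}.

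\begin{coro}\label{cor:lp}
Let $p\in[1,\infty]$ and $\vep>0$. If every ball of $\X$ embeds into $\ell_p$ with distortion at most $\lambda$, then $\X$ embeds into $\ell_p$ with distortion at most $\lambda+\vep$. The same is true for $L_p$.
\end{coro}

When no external sum is available, we join consecutive local embeddings by straight segments. Identity \eqref{eq:split} then takes the following form.

\begin{lemm}\label{lem:path}
Let $\delta,L>0$, and let $f_k\colon B_{k+1}\to\Y$ satisfy $\norm{f_k(x)}\le L(1+|x|)$. For $t=k+\mu$ with $\mu\in[0,1]$, define $h_t=(1-\mu)f_k+\mu f_{k+1}$ on $B_t$, and let $F(x)=h_{\theta(x)}(x)$. If $|x|\le|y|$ and $t=\theta(y)$, then
\[
\Big|\,\norm{F(y)-F(x)}-\norm{h_t(y)-h_t(x)}\,\Big|\le2L\delta(|y|-|x|).
\]
\end{lemm}

\begin{proof}
On $[\theta(x),\infty)$ the polygonal path $\tau\mapsto h_\tau(x)$ has speed at most $2L(1+|x|)$. By \eqref{eq:log}, the second bracket in \eqref{eq:split} has norm at most $2L\delta(|y|-|x|)$.
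\end{proof}

It remains to make sure that the segment from $f_k$ to $f_{k+1}$ consists of embeddings. This involves only two consecutive maps, so the next result, a quantitative form of \cite[Theorem 3]{Bau22}, needs no Schauder decomposition.

\begin{theo}\label{thm:internal}
Let $\lambda\ge1$ and $\vep>0$. Suppose that for every closed finite-codimensional subspace $Z$ of $\Y$, every ball of $\X$ embeds with distortion at most $\lambda$ into a finite-dimensional subspace of $Z$. Then $\X$ embeds into $\Y$ with distortion at most $3\lambda+\vep$.
\end{theo}

\begin{proof}
Fix $\delta,\eta>0$. We choose inductively maps $f_k\colon B_{k+1}\to\Y$ which vanish at $x_0$, satisfy \eqref{eq:local}, and have finite-dimensional span. As in \cite{Bau22}, the inductive step is Mazur's argument. Given $f_k$, let $E$ be the span of its range. Pick finitely many norm-one functionals $\varphi_i$ on $\Y$ with $\norm u\le(1+\eta)\max_i|\varphi_i(u)|$ for all $u\in E$, and choose $f_{k+1}$ with values in $Z=\bigcap_i\ker\varphi_i$. For $u\in E$ and $z\in Z$ we have $\norm u\le(1+\eta)\norm{u+z}$, and hence
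\[
\norm u+\norm z\le2\norm u+\norm{u+z}\le(3+2\eta)\norm{u+z}.
\]
In the notation of Lemma \ref{lem:path}, this gives, for $t=k+\mu$ and $x,y\in B_t$,
\begin{equation}\label{eq:mazur}
\norm{h_t(y)-h_t(x)}\ge\frac{(1-\mu)\norm{f_k(y)-f_k(x)}+\mu\norm{f_{k+1}(y)-f_{k+1}(x)}}{3+2\eta}.
\end{equation}
Also $h_t$ is $\lambda$-Lipschitz by convexity. Lemma \ref{lem:path} with $L=\lambda$ yields
\[
\Big(\frac1{3+2\eta}-2\lambda\delta\Big)\sd(x,y)\le\norm{F(y)-F(x)}\le(\lambda+2\lambda\delta)\,\sd(x,y),
\]
and we take $\delta$ and $\eta$ small.
\end{proof}

\subsection{Gluing embeddings with arbitrary compression}\label{sec:gen}

The estimate of the error term makes no use of the lower bound in \eqref{eq:local}, so it applies to weaker embeddings as well.

\begin{defi}
Let $\rho,\omega\colon[0,\infty)\to\bR$. A map $f$ is a \emph{$(\rho,\omega)$-embedding} if
\[
\rho(\sd(x,y))\le\norm{f(x)-f(y)}\le\omega(\sd(x,y))
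\]
for all $x,y$ in its domain.
\end{defi}

In this subsection $\rho$ is an arbitrary function, and $\omega(u)=\lambda u+\beta$ with $\lambda>0$ and $\beta\ge0$. The multiplicative and additive constants that \cite{Bau22} allows in the lower bound can thus be absorbed into $\rho$. The error term may now exceed $\rho(\sd(x,y))$, and here we do use Baudier's device of recording $|x|$ in one more direction. The next two theorems give \cite[Theorems 4 and 5]{Bau22}.

\begin{theo}\label{thm:general}
Let $p\in[1,\infty]$ and $\vep\in(0,1)$. If every ball of $\X$ has a $(\rho,\omega)$-embedding into $\Y$, then there is a map $G\colon\X\to\ell_p(\Y)$ such that, for all $x,y\in\X$,
\[
\frac{\rho(\sd(x,y))}{1+\vep}\le\norm{G(y)-G(x)}\le(\lambda+2\vep)\,\sd(x,y)+\beta.
\]
\end{theo}

\begin{proof}
Let $L=\lambda+\beta$ and $\delta=\vep^2/(2L)$. Take $(\rho,\omega)$-embeddings $f_k\colon B_{k+1}\to\Y$ vanishing at $x_0$, so that $\norm{f_k(x)}\le L(1+|x|)$. Define $h_t$ and $F$ as in the proof of Theorem \ref{thm:main}. Fix a unit vector $v\in\Y$ and put
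\[
G(x)=(\vep|x|v,F(x))\in\Y\oplus_p\ell_p(\Y)=\ell_p(\Y).
\]
Suppose that $r=|y|-|x|\ge0$. The first bracket in \eqref{eq:split} has norm between $\rho(\sd(x,y))$ and $\omega(\sd(x,y))$. By \eqref{eq:log}, the second has norm at most $2L\delta r=\vep^2r$. Since $\norm{G(y)-G(x)}$ dominates both $\vep r$ and $\norm{F(y)-F(x)}$,
\[
\rho(\sd(x,y))\le\norm{F(y)-F(x)}+\vep^2r\le(1+\vep)\norm{G(y)-G(x)}.
\]
Finally $\norm{G(y)-G(x)}\le\vep r+\omega(\sd(x,y))+\vep^2r$, and $r\le\sd(x,y)$.
\end{proof}

\begin{theo}\label{thm:general-internal}
Suppose that for every closed finite-codimensional subspace $Z$ of $\Y$, every ball of $\X$ has a $(\rho,\omega)$-embedding into a finite-dimensional subspace of $Z$. Then there is a map $G\colon\X\to\Y$ such that, for all $x,y\in\X$,
\[
\tfrac1{12}\,\rho(\sd(x,y))\le\norm{G(y)-G(x)}\le(\lambda+2)\,\sd(x,y)+\beta.
\]
\end{theo}

\begin{proof}
Let $L=\lambda+\beta$ and $\delta=1/(2L)$. Fix $v\in\Y$ and $v^*\in\Y^*$ with $\norm v=\norm{v^*}=v^*(v)=1$. Select $(\rho,\omega)$-embeddings $f_k$ vanishing at $x_0$ as in the proof of Theorem \ref{thm:internal}, working inside $\ker v^*$ and with $\eta=\frac12$. By \eqref{eq:mazur} and convexity, each $h_t$ is a $(\rho/4,\omega)$-embedding of $B_t$. Let $F$ be the map of Lemma \ref{lem:path}, and put $G(x)=F(x)+|x|v$.

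Suppose that $r=|y|-|x|\ge0$. Then $r=v^*(G(y)-G(x))\le\norm{G(y)-G(x)}$, and the lemma gives
\[
\tfrac14\rho(\sd(x,y))\le\norm{F(y)-F(x)}+r\le\norm{G(y)-G(x)}+2r\le3\norm{G(y)-G(x)}.
\]
It also gives $\norm{G(y)-G(x)}\le\omega(\sd(x,y))+2r$.
\end{proof}

\subsection{The finite determinacy theorem}\label{sec:finite}

A metric space is \emph{locally finite} if its balls are finite. For such spaces Ostrovskii \cite{Ost12} showed that neither an external sum nor a hypothesis on subspaces is needed (see also \cite[Theorem 6]{Bau22}). The factor $3$ below is due to Catrina and Ostrovskii \cite{CO23}. So is the idea of combining Ramsey's theorem with a linear relation among the combinations formed from three local embeddings. With convex weights, one relation with coefficients $\pm1$ is enough.

We use Ramsey's theorem in its basic form: if the pairs of an infinite set are colored with finitely many colors, then some infinite subset has all its pairs of the same color.

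\begin{theo}\label{thm:finite}
Let $\lambda\ge1$ and $\vep>0$. If every finite subset of a locally finite metric space $\X$ embeds into a Banach space $\Y$ with distortion at most $\lambda$, then $\X$ embeds into $\Y$ with distortion at most $3\lambda+\vep$.
\end{theo}

\begin{proof}
Fix $\delta>0$, and take maps $g_n\colon B_{n+1}\to\Y$ which vanish at $x_0$ and satisfy the inequalities in \eqref{eq:local}. Let $P_k$ be the finite set of pairs $(x,y)$ with $|x|\le|y|$ and $k\le\theta(y)<k+1$. For $(x,y)\in P_k$ and $k\le m<n$, put
\[
w_{mn}(x,y)=(1-\mu)\big(g_m(y)-g_m(x)\big)+\mu\big(g_n(y)-g_n(x)\big),\qquad\mu=\theta(y)-k.
\]
Call $\{m,n\}$ \emph{$k$-good} if $\norm{w_{mn}(x,y)}\ge\frac13\sd(x,y)$ for all $(x,y)\in P_k$.

Fix $k$. Give the $k$-good pairs one color, and color every other pair by an element of $P_k$ for which the inequality fails. For $k\le l<m<n$ and $(x,y)\in P_k$,
\[
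w_{lm}(x,y)-w_{ln}(x,y)+w_{mn}(x,y)=g_m(y)-g_m(x),
\]
and the right-hand side has norm at least $\sd(x,y)$. So no triangle has all three sides colored $(x,y)$. By Ramsey's theorem, every infinite subset of $\{k,k+1,\dots\}$ has an infinite subset all of whose pairs are $k$-good.

We can therefore choose infinite sets $\bM_0\supset\bM_1\supset\cdots$ with $\min\bM_k\ge k$ and all pairs of $\bM_k$ being $k$-good. Pick $n_0<n_1<\cdots$ with $n_k\in\bM_k$, and let $f_k$ be the restriction of $g_{n_k}$ to $B_{k+1}$. Apply Lemma \ref{lem:path} with $L=\lambda$. If $(x,y)\in P_k$ and $t=\theta(y)$, then $h_t(y)-h_t(x)=w_{n_kn_{k+1}}(x,y)$, and $\{n_k,n_{k+1}\}$ is $k$-good. Hence
\[
\big(\tfrac13-2\lambda\delta\big)\sd(x,y)\le\norm{F(y)-F(x)}\le(\lambda+2\lambda\delta)\,\sd(x,y).
\]
Every pair of points, suitably ordered, lies in some $P_k$, and it suffices to take $\delta$ small.
\end{proof}

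A finite subset of a Banach space spans a finite-dimensional subspace, so \cite[Theorem 7]{Bau22} is a special case.

\begin{coro}
Suppose that the finite-dimensional subspaces of a Banach space $\mathfrak X$ embed linearly into $\Y$ with uniformly bounded distortion. Then each locally finite subset of $\mathfrak X$ has a bi-Lipschitz embedding into $\Y$.
\end{coro}

\section{Concluding remarks and an open problem}

\subsection{The loss of $\vep$ is necessary}
For every $p\in[1,\infty)$ with $p\ne2$, Ostrovska and Ostrovskii \cite{OO19b} constructed a locally finite metric space which has no isometric embedding into $\ell_p$, although all its finite subsets have one. So Theorem \ref{thm:main} and Corollary \ref{cor:lp} fail for $\vep=0$.

\subsection{The factor $3$}
The vectors $u_n=\frac43e_n-\frac13(1,1,\dots)$ of $\ell_\infty$ have norm $1$, while $\norm{\frac12(u_m+u_n)}=\frac13$ for all $m\ne n$. Thus passing to a subsequence cannot improve the constant $\frac13$ in the proof of Theorem \ref{thm:finite}. Identity \eqref{eq:split} is not tied to segments, however, and other paths of embeddings could be tried. We do not know the answer to the following question from \cite[Problem 5.1]{OO19a}.

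\begin{prob}
Does Theorem \ref{thm:finite} hold with $\lambda+\vep$ in place of $3\lambda+\vep$ for every Banach space $\Y$?
\end{prob}

\end{document}
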